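# Temporal trees from the Helly property: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellitto, Bouton Popper, Cauvi, Escoffier and Maistre-Matus proved that a strongly connected digraph of connectivity requests can be satisfied by a temporal tree if and only if its closed walks have the Helly property. They also showed that such a tree can be found in polynomial time. We prove their full theorem from the definitions by a short induction: split the digraph at one vertex, solve the two sides, and schedule one side before the other. The same induction shows that it suffices to check the Helly property on triples. We also give a short proof of their formula for directed temporal graphs.

## 1. Introduction

### Definitions and the theorem

Digraphs are finite and nonempty. They have no loops or repeated arcs, but opposite arcs are allowed. *Strong* means strongly connected. Throughout, $R$ is a digraph of *requests*, with vertex set $V$, $n$ vertices and $m$ arcs.

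A *temporal graph* on $V$ is a set of temporal edges $(\{x,y\},t)$, where the *time* $t$ is a positive integer. A *journey* is a walk along temporal edges with strictly increasing times. A temporal graph *satisfies* $R$ if it has a journey from $x$ to $y$ for every arc $x\to y$ of $R$.

In set-theoretic statements, we identify a closed walk with its vertex set.

- $R$ is **walk-Helly** if every nonempty family of pairwise intersecting closed walks of $R$ has a common vertex.
- A **tree representation** of $R$ is a tree on $V$ in which every closed walk of $R$ induces a connected subgraph.
- A **tree solution** for $R$ is a tree on $V$, with one time on each edge, that satisfies $R$.

A temporal graph satisfying a connected $R$ needs at least $n-1$ temporal edges. The tree solutions are exactly the solutions that attain this bound.

**Theorem 1** (Bellitto et al. [1, Section 4.3]). *For a strong digraph $R$, the following are equivalent.*

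1. *$R$ is walk-Helly.*
2. *$R$ has a tree representation.*
3. *$R$ has a tree solution.*

*Moreover, in polynomial time one can find a tree solution or decide that none exists.*

### Previous work

To my knowledge, the proof in [1] is the only previous proof of Theorem 1. Its difficult implication is (1)⇒(3), which has four stages.

- The intersection graph of the closed walks is shown to be chordal. Flament's characterization of hypertrees [3] then gives a tree representation.
- *Authorized arcs* are introduced, and adding one is shown to preserve the walk-Helly property. This is a four-case analysis, with subcases, of a doubly minimal counterexample.
- Tree representations are used to show that authorized arcs can be added until the 2-cycles form a spanning tree.
- An auxiliary precedence digraph on the edges of that tree is shown to be acyclic. A topological order then gives the times.

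Condition (2) has also been studied in structural digraph theory. Wiederrecht [6] showed that it characterizes directed treewidth one. Earlier, Evans and Safari [2] gave a min–max theorem and an $O(n^2)$ recognition algorithm for that class.

Those results do not involve times, and a given tree representation may admit no suitable times. For example, every tree on $\{a,b,c,d\}$ represents the cycle $a\to b\to c\to d\to a$. But on the path $a,c,b,d$, the requests $a\to b$ and $d\to a$ need the edges $ac$ and $cb$ in opposite orders.

### What is new

The main contribution is a direct proof of (1)⇒(3), in Section 2.1, which removes all four stages above. It constructs the tree and its times together and uses no external theorem. The induction is itself the polynomial algorithm.

Its one operation is to contract either side of a directed separation of order one. This operation is standard: it is the digraph counterpart of tight cut contraction in matching theory [4], and tools of this kind are used in [6]. The observation made here is that the Helly property supplies such a separation immediately, and that the direction of the separation tells us which side to schedule first.

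The two easy implications are included for completeness. The proof of (3)⇒(2) is essentially that of [1], and (2)⇒(1) is the classical Helly property of subtrees.

Sections 3 and 4 are not needed for Theorem 1. Section 3 strengthens it by showing that three closed walks always suffice as an obstruction. Section 4 gives a short proof of the other principal result of [1].

## 2. Proof of Theorem 1

### 2.1. From the Helly property to a tree solution: (1)⇒(3)

A **split** of a strong digraph $R$ is a partition
$$V=A\cup\{u\}\cup B$$
with $A$ and $B$ nonempty and with no arc from $B$ to $A$.

Given a split, let $R_A$ be the digraph on $A\cup\{u\}$ obtained by merging all of $B$ into $u$. Let $R_B$ be the digraph on $B\cup\{u\}$ obtained by merging all of $A$ into $u$. Loops and repeated arcs are discarded. Both digraphs have fewer vertices than $R$. Both are strong, since merging vertices preserves strong connectivity.

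We argue by induction on $n$. For $n\le2$, a single vertex or a single edge is a tree solution. The following three steps give the induction step.

**Step 1.** *If $R$ is walk-Helly and $n\ge3$, then $R$ has a split.*

The $n$ sets $V\setminus\{u\}$, for $u\in V$, intersect pairwise and have no common vertex. So they are not all vertex sets of closed walks, and hence some $R-u$ is not strong. Choose a vertex that does not reach all the others in $R-u$. Let $B$ be the set of vertices it reaches in $R-u$, including itself, and let $A$ be the rest of $V\setminus\{u\}$. This is a split.

**Step 2.** *For any split, if $R$ is walk-Helly, then so are $R_A$ and $R_B$.*

Reversing all arcs exchanges the roles of $A$ and $B$ and preserves the walk-Helly property, so it suffices to treat $R_A$.

An arc of $R_A$ that is not an arc of $R$ has the form $a\to u$, and comes from an arc $a\to b$ with $a\in A$ and $b\in B$. As $R$ is strong, it has a path from $b$ to $u$. This path stays in $B$ until it reaches $u$, because no arc goes from $B$ to $A$. So the arc $a\to u$ can be replaced by a detour through $B$. In this way, each closed walk $W$ of $R_A$ becomes a closed walk $W'$ of $R$. Only vertices of $B$ are added, and they are added only if $u\in W$.

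Let $W_1,\dots,W_k$ be pairwise intersecting closed walks of $R_A$. Then $W_1',\dots,W_k'$ intersect pairwise, so they have a common vertex $z$. If $z\notin B$, then every $W_i$ contains $z$. If $z\in B$, then every $W_i$ contains $u$.

**Step 3.** *For any split, tree solutions $T_A$ for $R_A$ and $T_B$ for $R_B$ combine into a tree solution for $R$.*

The two trees share only $u$, so their union is a tree on $V$. Add a constant to the times of $T_B$ so that they all exceed the times of $T_A$.

A request inside $A\cup\{u\}$ is satisfied by $T_A$, and a request inside $B\cup\{u\}$ is satisfied by $T_B$. Every other request has the form $a\to b$ with $a\in A$ and $b\in B$. Then $a\to u$ is an arc of $R_A$ and $u\to b$ is an arc of $R_B$. Follow the journey from $a$ to $u$ in $T_A$, and then the journey from $u$ to $b$ in $T_B$.

This proves (1)⇒(3).

### 2.2. The easy implications

**(3)⇒(2).** Let $T$ be a tree solution. A journey in $T$ cannot repeat an edge, so it follows the unique path between its ends.

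Let $W$ be a closed walk of $R$, and let $w\notin W$. For $x\ne w$, let $\tau(x)$ be the time of the first edge on the path of $T$ from $w$ to $x$. Consider an arc $x\to y$ of $W$. If $x$ and $y$ lie in the same component of $T-w$, then $\tau(x)=\tau(y)$. Otherwise the journey from $x$ to $y$ enters $w$ at time $\tau(x)$ and leaves it at time $\tau(y)$, so $\tau(x)<\tau(y)$.

Since $W$ is closed, the second case never occurs. Thus no vertex outside $W$ separates two vertices of $W$ in $T$, which means that $T[W]$ is connected.

**(2)⇒(1).** Root a tree representation at any vertex, and let $W_1,\dots,W_k$ be pairwise intersecting closed walks. Each $W_i$ induces a subtree. Let $r_i$ be its vertex nearest the root, and number the walks so that $r_1$ is deepest.

For any $i$, choose $z\in W_1\cap W_i$. Both $r_i$ and $r_1$ lie on the path from the root to $z$, and $r_1$ is at least as deep as $r_i$. So $r_1$ lies on the path from $r_i$ to $z$, which is contained in $W_i$. Hence $r_1$ belongs to every $W_i$.

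### 2.3. The algorithm

Given a strong digraph $R$, proceed as follows.

1. If $n\le2$, return the single vertex, or the single edge with time $1$.
2. Test each $R-u$ for strong connectivity. If all are strong, stop the whole computation and answer NO.
3. Otherwise form a split as in Step 1, and solve $R_A$ and $R_B$ recursively. Add $|A|$ to the times of $T_B$ and return $T_A\cup T_B$.

By induction and Step 3, a returned tree uses the times $1,\dots,n-1$ and is a solution. By Steps 1 and 2, the algorithm never answers NO on a walk-Helly input. Since (3) implies (1), an answer of NO is therefore correct.

Let $n\ge2$. Each split divides the quantity $n-1$ into the two positive parts $|A|$ and $|B|$, so there are at most $2n-3$ calls. Each call performs $O(n)$ graph searches on digraphs with at most $n$ vertices and $m$ arcs. As $m\ge n$, the total time is $O(n^2m)$. This completes the proof of Theorem 1. ∎

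## 3. Three closed walks suffice

This section uses Menger's theorem [5] in its standard directed form. For vertex sets $X$ and $Y$ in a digraph, the maximum number of vertex-disjoint directed $X$–$Y$ paths equals the minimum size of a vertex set meeting all such paths. One-vertex paths are allowed.

**Theorem 2.** *A strong digraph has a tree solution if and only if every three pairwise intersecting closed walks have a common vertex.*

*Proof.* Necessity follows from Theorem 1. For sufficiency, repeat the induction of Section 2.1. Step 2 preserves the condition on triples, since it does not change the number of walks. Step 3 is unchanged. For Step 1, we must show that if $n\ge3$, then some $R-x$ is not strong.

Suppose that every $R-x$ is strong. Fix a vertex $u$, with out-neighbourhood $X$ and in-neighbourhood $Y$. For each $x\ne u$, the digraph $R-x$ has a cycle through $u$, so $R-u$ has an $X$–$Y$ path avoiding $x$. By Menger's theorem, $R-u$ has two disjoint $X$–$Y$ paths. They give two cycles of $R$ that meet exactly in $u$.

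These two cycles and a closed walk with vertex set $V\setminus\{u\}$ intersect pairwise but have no common vertex, a contradiction. ∎

## 4. The directed formula

A *temporal digraph* consists of temporal arcs, which journeys must traverse in their given direction. A *feedback vertex set* of $R$ is a set $F$ of vertices such that $R-F$ has no directed cycle.

**Theorem 3** (Bellitto et al. [1, Section 3]). *Let $R$ be any digraph, with $c$ weakly connected components and a minimum feedback vertex set of size $f$. The minimum number of temporal arcs in a temporal digraph satisfying $R$ is $n-c+f$.*

The construction below is that of [1]. The lower bound in [1] compares the strong components of the underlying digraph and of the reachability digraph, and inducts by deleting an earliest arc within a strong component. We replace this by one pass through the arcs.

*Proof. Upper bound.* Treating the components separately, assume $c=1$. Let $F$ be a minimum feedback vertex set, and let $u_1,\dots,u_r$ be a topological order of $R-F$, where $r=n-f\ge1$. Use the arcs

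- $v\to u_1$ at time $1$, for $v\in F$;
- $u_i\to u_{i+1}$ at time $i+1$, for $1\le i<r$;
- $u_r\to v$ at time $r+1$, for $v\in F$.

Every vertex of $F$ has journeys to and from all other vertices, and $u_i$ has a journey to $u_j$ whenever $i<j$. So these $2f+r-1=n-1+f$ arcs satisfy $R$.

*Lower bound.* Suppose that $k$ temporal arcs satisfy $R$. Start with $n$ one-vertex lists and with $F=\varnothing$. Insert the arcs in nondecreasing order of time. On inserting $p\to q$:

- if $p$ and $q$ are in different lists, append the list of $q$ to the end of the list of $p$;
- otherwise, add $q$ to $F$.

The lists are always the weak components of the digraph of inserted arcs. We claim that the following invariant holds.

> If the inserted arcs contain a journey from $x$ to $y\ne x$, then $y\in F$ or $x$ precedes $y$ in their list.

Indeed, a journey that uses the newly inserted arc $p\to q$ must use it last. It therefore starts in the old list of $p$ and ends at $q$, so either rule preserves the invariant.

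At the end, every arc of $R-F$ goes forward in a list, so $F$ is a feedback vertex set. Hence the second rule was applied at least $f$ times. Each weak component of $R$ lies within one list, so at most $c$ lists remain. Hence the first rule was applied at least $n-c$ times. Thus $k\ge n-c+f$. ∎
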